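# One hash per server: a short proof of the Ali–Cadambe theorem on correlated multi-version codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali and Cadambe showed that an asynchronous storage system can obtain the savings of erasure coding and of delta coding at the same time. Their proof bins each version separately, allocates rates according to the state of each server, and derives a rate region by a recursive case analysis. We show that it is enough for each server to store one random hash of everything it has received. The proof is a single collision estimate. It gives a slightly better bound, holds for arbitrarily correlated versions, and recovers every common version. The same estimate gives linear codes. We also prove the companion lower bound by a short induction.

## 1. The problem and previous results

Logarithms are to base 2, and $[k]=\{1,\dots,k\}$. Fix positive integers $K$, $\nu$ and $c\le n$, and let $0<\epsilon<1$.

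A *history* is a tuple $w=(w_1,\dots,w_\nu)$ of *versions* $w_u\in\mathbb F_2^K$. For $S\subseteq[\nu]$, write $w_S=(w_u)_{u\in S}$.

There are $n$ servers. Server $i$ receives the versions indexed by an arbitrary set $S_i\subseteq[\nu]$, called its *state*. Without knowing the other states, it stores a symbol
$$\varphi_{i,S_i}(w_{S_i})\in[q].$$
The *storage cost* is $\log q$.

A *read* consists of the states $S_1,\dots,S_n$ and a set $T$ of $c$ servers with $\bigcap_{i\in T}S_i\ne\emptyset$. The versions indexed by this intersection are *common*. The decoder knows the states, the set $T$, and the $c$ symbols stored in $T$. It is *correct* if it outputs $w_u$ for some $u\ge\max\bigcap_{i\in T}S_i$. Given a random history $W$, an *$\epsilon$-error code* is a choice of deterministic encoders and decoders for which each read is correct with probability at least $1-\epsilon$.

In the *Hamming model* of [1], $W_1$ is uniform, and each later version is uniform in the Hamming ball of radius $r=\lfloor\delta_KK\rfloor$ around its predecessor. Equivalently, $W$ is uniform on the set $H$ of histories whose consecutive versions are at distance at most $r$. We have
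$$|H|=2^K\,V(r)^{\nu-1},\qquad V(r)=\sum_{j\le r}\binom Kj .$$
Throughout, put
$$\Lambda=\nu n+\log(1/\epsilon).$$

Wang and Cadambe [2] introduced multi-version coding and treated independent versions. For correlated versions, the best bound I know is the main theorem of Ali and Cadambe.

**Theorem A** ([1, Theorem 3]). *In the Hamming model there is an $\epsilon$-error code with*
$$\log q\le\frac{K+(\nu-1)\log V(r)+\binom\nu2+\nu\Lambda}{c}.\tag{1}$$

Their proof adapts Cover's random binning proof [3] of the Slepian–Wolf theorem. It has four steps.

1. Bin each version separately, at a rate depending on the gap to the previous version held by the server.
2. Split the error event according to the set of versions that are wrong.
3. Bound these events by a recursive case analysis along the Markov chain, obtaining a system of rate inequalities.
4. Check that the allocated rates satisfy the system, using $V(kr)\le V(r)^k$.

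An appendix repeats the analysis for linear codes. I know of no other proof of Theorem A.

## 2. What is new

We prove the following stronger statement without any of those four steps.

**Theorem 1.** *Let $A$ be any nonempty set of histories, and let $W$ have any distribution on $A$. There is a code with*
$$\log q\le\frac{\log|A|+\Lambda}{c}\tag{2}$$
*such that, with probability at least $1-\epsilon$, all reads simultaneously recover all of their common versions.*

Taking $A=H$ and outputting the latest common version gives Theorem A for all parameters. The overhead $\binom\nu2+\nu\Lambda$ falls to $\Lambda$. The alphabet size $q$ is an integer, and no rounding is ignored.

The tools are classical: random binning [3], the exponential form of Markov's inequality, and a decoder that searches for a consistent history, as in [1]. The new step is to **hash all of a server's versions together**. If two histories differ in a common version, then every contacted server receives different inputs under the two histories. All $c\log q$ stored bits therefore help to separate them, whatever the states are.

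Section 3 contains the entire proof of Theorem 1, and hence of Theorem A. The later sections are supplements. Section 4 gives linear and zero-error codes. Section 5 gives a complete proof of the lower bound [1, Theorem 4], which is only sketched there for $\nu\ge3$.

## 3. Proof of Theorem 1

Let $q=\lfloor(2^{\nu n}|A|/\epsilon)^{1/c}\rfloor\ge1$. Then (2) holds.

**The code.** Choose all the values $\varphi_{i,S}(y)$ independently and uniformly from $[q]$. The decoder takes the lexicographically first history $w'\in A$ that would produce the $c$ symbols it sees. It reports $w'_u$ for each common index $u$.

**When it fails.** Say that server $i$ *confuses* two histories $w,w'$ if, for some $S\subseteq[\nu]$,
$$w_S\ne w'_S\quad\text{but}\quad\varphi_{i,S}(w_S)=\varphi_{i,S}(w'_S).$$
Suppose the true history is $w$ and some read reports $w'_u\ne w_u$. Each of the $c$ contacted servers holds version $u$, so each of them confuses $w$ and $w'$.

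**How often it fails.** Fix $w,w'$, and let $X$ be the number of servers that confuse them. The servers do so independently. There are $2^\nu-1$ nonempty states, so server $i$ does so with probability $p_i\le(2^\nu-1)/q$. By Markov's inequality,
$$\Pr[X\ge c]\le\frac{\mathbb E\,(q+1)^X}{(q+1)^c}=\frac{\prod_{i=1}^n(1+qp_i)}{(q+1)^c}\le\frac{2^{\nu n}}{(q+1)^c}.\tag{3}$$
By the choice of $q$, this is less than $\epsilon/|A|$.

Summing over $w'\in A$ shows that, for each $w\in A$, the probability that any read fails is less than $\epsilon$. Averaging over $W$, some fixed choice of encoders has failure probability less than $\epsilon$. ∎

**Remarks.**

(a) *Tightness.* Suppose $W$ is uniform on $A$ and all common versions must be recovered. When all servers hold all versions, $c$ symbols must determine $W$ with probability at least $1-\epsilon$. Hence $q^c\ge(1-\epsilon)|A|$. For this stronger requirement, (2) is therefore optimal up to an additive term independent of $K$ and $A$.

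(b) *Quorums.* In the quorum formulation of [1], a version is complete when $c_W$ servers hold it, the decoder contacts $c_R$ servers, and $c=c_W+c_R-n$. Every complete version is common to some $c$ of the contacted servers, so the same code recovers it.

(c) *Coding across versions.* The code of [1] keeps the versions separate, whereas ours mixes them. The definition of a code in [1] permits both.

## 4. Linear and zero-error codes

For binary $m\times K$ matrices $G_{i,u}$, consider the encoders
$$\varphi_{i,S}(w_S)=\sum_{u\in S}G_{i,u}w_u\in\mathbb F_2^m.\tag{4}$$
These are standard linear hash functions [4], combined as in random linear network coding [5]. A server keeps one $m$-bit register and adds $G_{i,u}w_u$ when version $u$ arrives. The order of arrival is irrelevant, so the code is *causal* in the sense of [2].

**Corollary 2.**

(i) *The decoding guarantee of Theorem 1 is achieved by encoders of the form (4) with $m=\lceil(\log|A|+\Lambda)/c\rceil$.*

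(ii) *Let $A-A=\{w-w':w,w'\in A\}$. With $m=\lceil(\log|A-A|+\nu n)/c\rceil$, there are encoders of the form (4) for which every read recovers all of its common versions for every $w\in A$.*

*Proof.* Choose the matrices independently and uniformly, and put $q=2^m$. If $w_S\ne w'_S$, then $\sum_{u\in S}G_{i,u}(w_u-w'_u)$ is uniform, so it vanishes with probability $1/q$. Estimate (3) used only this collision probability and independence between servers. The proof of Theorem 1 therefore gives (i).

For (ii), whether a server confuses $w$ and $w'$ now depends only on $w-w'$. By (3), the probability that some pair in $A$ is confused by at least $c$ servers is at most $|A-A|\,2^{\nu n}/(q+1)^c<1$. So for some choice of matrices there is no such pair. ∎

Take $A=H$. For $\nu\ge2$, the right side of (1) exceeds that of (2) by at least $\Lambda/c>1$. The linear code in (i) thus satisfies (1) even after rounding. For $\nu=1$, its cost is the bound (1) rounded up to a whole number of bits. This recovers the appendix of [1], which treats all bit counts as integers.

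Consecutive entries of an element of $H-H$ are at distance at most $2r$. So (ii) gives a zero-error linear code of cost at most
$$\left\lceil\frac{K+(\nu-1)\log V(2r)+\nu n}{c}\right\rceil .$$
Ali and Cadambe ask whether zero error is possible at essentially the cost (1), that is, with $V(r)$ in place of $V(2r)$. We do not settle that question.

## 5. The lower bound

Put
$$F(c,\nu)=c(c+1)\cdots(c+\nu-1)=\binom{c+\nu-1}{\nu}\nu!.$$

**Theorem 3** ([1, Theorem 4]). *Every $\epsilon$-error code in the Hamming model satisfies*
$$q^{c+\nu-1}F(c,\nu)\ge(1-\epsilon2^{\nu n})\,|H|.$$

For $n\ge2$, our proof gives the slightly stronger bound with $(c+2)^\nu$ in place of $2^{\nu n}$. The leading terms of the bounds on $\log q$ in Theorems 1 and 3 have ratio $(c+\nu-1)/c$, which is less than 2 when $\nu\le c$.

The idea of describing a history by $c+\nu-1$ stored symbols is due to Wang and Cadambe [2], and the sketch in [1] invokes their algorithm. We replace the algorithm by a recurrence.

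Use only the first $c$ servers, and give the others the empty state. A *chain* is a tuple of states $S_1\supseteq\dots\supseteq S_c\ne\emptyset$. A history $w$ is *faithful on* a chain if the decoder's output lies in $\{w_u:u\in S_1\}$. This depends only on $w_{S_1}$. The history is *faithful* if it is faithful on every chain.

**Lemma 4.** *For arbitrary encoders and decoders, at most $q^{c+\nu-1}F(c,\nu)$ histories are faithful.*

*Proof.* Fix $q$ and $K$. Let $N(c,\nu)$ be the largest possible number of faithful histories with $c$ servers and $\nu$ versions.

A faithful history is determined by the symbols stored in the $\nu$ chains $(\{u\},\dots,\{u\})$. Hence $N(c,\nu)\le q^{c\nu}$, which proves the lemma when $c=1$ or $\nu=1$.

Let $c,\nu\ge2$. Fix $x\in[q]$, and consider the faithful histories $w$ with $\varphi_{1,[\nu]}(w)=x$. Fixing server 1's state to be $[\nu]$ and its symbol to be $x$ gives a code $C_x$ on servers $2,\dots,c$. At most $N(c-1,\nu)$ of our histories are faithful for $C_x$.

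Fix an order on the chains of $C_x$. For each remaining $w$, take the first chain $(S_2,\dots,S_c)$ on which $w$ is unfaithful for $C_x$. Since $w$ is faithful for the original code, the output on this chain equals $w_u$ for some $u\notin S_2$.

Given $x$, the pair $(u,w_{[\nu]\setminus\{u\}})$ determines $w$. Indeed, run $C_x$ in order on the chains that avoid $u$. The first unfaithful output is $w_u$. Moreover, $w_{[\nu]\setminus\{u\}}$ is faithful for the original code restricted to the versions other than $u$. So there are at most $\nu N(c,\nu-1)$ such pairs.

Summing over $x$ gives
$$N(c,\nu)\le q\bigl(N(c-1,\nu)+\nu N(c,\nu-1)\bigr).$$
Since $F(c,\nu)=F(c-1,\nu)+\nu F(c,\nu-1)$, the lemma follows by induction on $c+\nu$. ∎

A correct output need not be faithful, because the decoder may guess a later version that no contacted server holds. The next lemma bounds the effect of such guesses.

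**Lemma 5.** *For an $\epsilon$-error code in the Hamming model and a fixed chain, at most $2^{\nu-|S_1|}\epsilon|H|$ histories in $H$ are unfaithful on that chain.*

*Proof.* Let $E\subseteq H$ be the set of histories for which the output equals none of the $\nu$ versions. Then $|E|\le\epsilon|H|$. If $r=0$, all versions are equal, so every unfaithful history lies in $E$.

Let $r\ge1$. Any single entry $z$ of a history in $H$ can be changed without leaving $H$. If the entry has two neighbours with values $a\ne b$, replace it by $z+a+b$, which exchanges its distances to $a$ and $b$. Otherwise it is constrained by at most one ball, and that ball has at least two points.

Now let $w\in H$ be unfaithful on the chain, with output $z$. The set $J=\{u:w_u=z\}$ is disjoint from $S_1$. Change the entries in $J$ one at a time, staying in $H$. The resulting history $\tilde w$ still has output $z$, and none of its entries equals $z$. Thus $\tilde w\in E$.

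The pair $(\tilde w,J)$ determines $z$, and hence $w$. There are at most $2^{\nu-|S_1|}|E|$ such pairs. ∎

*Proof of Theorem 3.* A chain is specified by giving, for each version, the number in $\{0,\dots,c\}$ of states that contain it. Give the number 0 weight 2 and every other number weight 1. This shows that
$$\sum_{\text{chains}}2^{\nu-|S_1|}\le(c+2)^\nu .$$
By Lemma 5, at least $(1-\epsilon(c+2)^\nu)|H|$ histories are faithful. For $n\ge2$ we have $c+2\le n+2\le2^n$, so Lemma 4 gives the theorem.

If $n=1$, then $c=1$. In state $\{\nu\}$, the single stored symbol must yield the uniformly distributed version $W_\nu$ with probability at least $1-\epsilon$. Hence $q\ge(1-\epsilon)2^K$, and
$$q^\nu\ge(1-\epsilon)^\nu|H|\ge(1-\epsilon2^\nu)|H|.\qquad∎$$
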